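# Optimal pinning theorems for the cut metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan and Hahn-Klimroth proved that pinning a random number of at most $64\varepsilon^{-8}\log|\Omega|$ coordinates has two effects on any $\Omega$-law. The pinned law is $\varepsilon$-extremal with probability at least $1-\varepsilon$, and the resulting mixture of extremal laws approximates the original law within $\varepsilon$ in the cut metric. We determine, up to absolute constants, how many pins each effect requires. With failure probability $\eta$, approximation requires $\Theta(\varepsilon^{-2}+\varepsilon^{-1}\log(1/\eta))$ pins, and their number need not be random. Extremality requires $\Theta(\varepsilon^{-4}\eta^{-1})$ pins. Neither bound depends on $\Omega$. In particular, the correct order in the original theorem is $\varepsilon^{-5}$.

## 1. Introduction

### 1.1 Setting

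We follow [CH]. Let $\Omega$ be a finite set with $|\Omega|\ge2$. A *configuration* is a measurable map $\sigma:[0,1]\to\mathcal P(\Omega)$, $x\mapsto\sigma_x$, taken up to null sets. Configurations carry the $L^1$ metric, and a *law* is a Borel probability measure on configurations. We fix a jointly measurable version of $(\sigma,x)\mapsto\sigma_x$ and write
$$\sigma(X,\omega)=\int_X\sigma_x(\omega)\,dx .$$
The *cut distance* of two laws is
$$D(\mu,\nu)=\inf_{\gamma,\varphi}\ \sup_{S,X,\omega}\left|\int_S\big(\sigma(X,\omega)-(\rho\circ\varphi)(X,\omega)\big)\,d\gamma(\sigma,\rho)\right| .$$
Here $\gamma$ is a coupling of $\mu$ and $\nu$, $\varphi$ is a measure-preserving bijection of $[0,1]$, the sets $S$ and $X$ are measurable, and $\omega\in\Omega$.

Let $\bar\mu$ be the point mass at the mean configuration of $\mu$. Such *extremal* laws are the analogues of product measures. Put $\operatorname{ext}(\mu)=D(\mu,\bar\mu)$, and call $\mu$ *$\varepsilon$-extremal* if $\operatorname{ext}(\mu)<\varepsilon$.

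*Pinning* is the following experiment. Draw $\sigma\sim\mu$ and independent uniform points $x_1,x_2,\ldots\in[0,1]$. Given these, draw $\tau_i\sim\sigma_{x_i}$ independently. Let $\mathcal F_t$ be generated by $(x_i,\tau_i)_{i\le t}$.

- The *pinned law* $\mu_t$ is the conditional law of $\sigma$ given $\mathcal F_t$. Thus $d\mu_t\propto\prod_{i\le t}\sigma_{x_i}(\tau_i)\,d\mu$. In [CH] it is written $\mu_{\hat\tau\downarrow t}$.
- $m^t$ is the mean configuration of $\mu_t$.
- $\mu_{\downarrow t}$ is the conditional law of $m^t$ given $x_1,\dots,x_t$. It is a mixture of at most $|\Omega|^t$ extremal laws.

### 1.2 Previous results

The main theorem of [CH] is the following.

> **Theorem ([CH, Theorem 1.12]).** Let $0<\varepsilon<1$, and let the integer $\theta$ be uniform on $[0,64\varepsilon^{-8}\log|\Omega|]$ and independent of everything else. For every law $\mu$,
> $$\mathbb P[\mu_\theta\text{ is $\varepsilon$-extremal}]\ge1-\varepsilon\qquad\text{and}\qquad \mathbb E\,D(\mu,\mu_{\downarrow\theta})<\varepsilon .$$

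It extends the discrete pinning lemmas of [Mo, RT, CKPZ]. I know of no better bound stated for laws. Several results from neighbouring areas bear on the problem, however.

*Upper bounds.* The variance argument of Barak, Raghavendra and Steurer [BRS] makes the mean squared conditional covariance $O(1/T)$ using at most $T$ pins. Adapted to laws, it already gives $O(\varepsilon^{-5})$ pins for the first assertion and $O(\varepsilon^{-4})$ for the second (see Section 4). The recent refinement in [AHR] concerns a different quantity, the covariance relative to the mean. Spectral results on column sampling and kernel quadrature [RV, Ba] solve a related linear approximation problem, at best with $O(\varepsilon^{-2}\log(1/\varepsilon))$ samples. For the spectral norm a logarithm is necessary [RV].

*Lower bounds.* The construction of Conlon and Fox [CF] shows that an $\varepsilon$-approximation may need $\exp(c\varepsilon^{-2})$ extremal laws [CH, Theorem 1.10]. So order $\varepsilon^{-2}$ pins are necessary. Jain, Koehler and Risteski [JKR] proved that the rate $t^{-1/2}$ for the average absolute covariance is optimal. This does not settle extremality: a covariance operator with trace $1$ and Hilbert–Schmidt norm $t^{-1/2}$ can have operator norm $t^{-1}$, and then $\operatorname{ext}=O(t^{-1/2})$. Elder [El] showed, in Bayesian adaptive data analysis, that priors built from codes can leave a posterior undecided at a prescribed sample size.

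These results leave the exponent of $1/\varepsilon$ for extremality between $2$ and $4$, even at constant failure probability.

### 1.3 Results

Let $T_{\rm app}(\varepsilon,\eta)$ be the least integer $T\ge1$ for which there is a random $\theta\in\{0,\dots,T\}$, independent of the experiment, such that
$$\mathbb P[D(\mu,\mu_{\downarrow\theta})>\varepsilon]\le\eta\quad\text{for every law }\mu .$$
The distribution of $\theta$ is arbitrary but may not depend on $\mu$. Define $T_{\rm ext}(\varepsilon,\eta)$ in the same way, using the event $\{\operatorname{ext}(\mu_\theta)\ge\varepsilon\}$.

Throughout, $c$ and $\varepsilon_0$ are sufficiently small positive absolute constants.

**Main Theorem.** *For every $\Omega$, every $0<\varepsilon\le\varepsilon_0$ and every $0<\eta\le1/2$,*
$$T_{\rm app}(\varepsilon,\eta)=\Theta\!\left(\frac1{\varepsilon^{2}}+\frac{\log(1/\eta)}{\varepsilon}\right),\qquad T_{\rm ext}(\varepsilon,\eta)=\Theta\!\left(\frac1{\varepsilon^{4}\eta}\right),$$
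*with absolute implied constants. The theorem of [CH] holds with $\varepsilon^{-5}/64$ in place of $64\varepsilon^{-8}\log|\Omega|$. For $\varepsilon\le\varepsilon_0$ it fails with $c\varepsilon^{-5}$.*

This follows from the next two theorems. A law is *binary* if it uses only two symbols, written $\pm$. A binary law can be regarded as a law over any $\Omega$.

**Theorem 1 (approximation).**

(a) *For every law $\mu$ and every $t\ge1$,*
$$\mathbb E\sup_{s\ge t}D(\mu,\mu_{\downarrow s})\le\frac5{4\sqrt t}.$$
*If $t\ge7\varepsilon^{-2}$, then also $\mathbb P\big[\sup_{s\ge t}D(\mu,\mu_{\downarrow s})>\varepsilon\big]\le e^{-\varepsilon t/4}$.*

(b) *For every $t\ge1$, some binary law satisfies $D(\mu,\mu_{\downarrow s})\ge1/(75\sqrt t)$ almost surely for all $s\le t$. For every $\varepsilon\le1/10$, some binary law satisfies $\mathbb P[D(\mu,\mu_{\downarrow s})>\varepsilon]\ge e^{-10\varepsilon s}$ for all $s$.*

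**Theorem 2 (extremality).**

(a) *Every law satisfies $\sum_{t\ge0}\mathbb E[\operatorname{ext}(\mu_t)^4]\le1/64$.*

(b) *Let $\varepsilon\le\varepsilon_0$ and $T\ge1$, and let $\theta$ have any distribution on $\{0,\dots,T\}$. Some binary law satisfies*
$$\mathbb P[\operatorname{ext}(\mu_\theta)\ge\varepsilon]\ge\min\{0.6,\ c\,\varepsilon^{-4}/T\}.$$

The main new results are Theorems 1(a) and 2(b). Theorem 2(a) is the argument of [BRS] adapted to laws. The first half of Theorem 1(b) is essentially due to [CF], and we include a short proof.

The exponent $4$ also survives if one may stop at a time of one's choosing, or choose the pinned points with knowledge of $\mu$.

**Theorem 3.** *Let $\varepsilon\le\varepsilon_0$.*

(a) *There is a binary law such that, with probability at least $1-\varepsilon$, none of the laws $\mu_t$ with $t\le c\,\varepsilon^{-4}/\log^4(1/\varepsilon)$ is $\varepsilon$-extremal.*

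(b) *For every $T\ge1$ there are a finite alphabet and a law on step functions with the following property. For every $t\le T$ and every fixed choice of $x_1,\dots,x_t$, the pinned law fails to be $\varepsilon$-extremal with probability at least $c\min\{1,\varepsilon^{-4}/T\}$.*

The proof of Theorem 1(a) also applies to graphs. For an $n\times n$ matrix put $\|M\|_\square=n^{-2}\max_{S,X}|\sum_{s\in S,x\in X}M_{sx}|$.

**Corollary 4.** *Let $M$ be the adjacency matrix of a graph. Partition the vertices according to their adjacencies to $t$ independent uniform vertices. Let $M_{\mathcal P}$ be obtained by averaging $M$ over pairs of classes. Then $\mathbb E\|M-M_{\mathcal P}\|_\square\le2/\sqrt t$.*

So the random-neighbourhood partitions described by Tao [Ta] are weakly $\varepsilon$-regular in the sense of [FK] with $2^{O(\varepsilon^{-2})}$ classes. By [CF], this is optimal among all partitions.

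## 2. Elementary bounds

For an integrable random variable $\Delta$ we have $\sup_S|\mathbb E[\mathbf 1_S\Delta]|\ge\frac12\mathbb E|\Delta|$, with equality if $\mathbb E\Delta=0$. Since $\bar\nu$ is a point mass, every law $\nu$ satisfies, for all $X$ and $\omega$,
$$\operatorname{ext}(\nu)\ge\tfrac12\inf_{z\in\mathbb R}\int|\sigma(X,\omega)-z|\,d\nu(\sigma).\tag{1}$$
Define
$$e_t=\tfrac12\sup_{X,\omega}\mathbb E\big[\,|\sigma(X,\omega)-m^t(X,\omega)|\ \big|\ \mathcal F_t\big],$$
$$d_t=\tfrac12\sup_{X,\omega}\mathbb E\big[\,|\sigma(X,\omega)-m^t(X,\omega)|\ \big|\ x_1,\dots,x_t\big].$$
The coupling $(\sigma,m^t)$ with $\varphi=\mathrm{id}$ gives
$$\operatorname{ext}(\mu_t)\le e_t,\qquad D(\mu,\mu_{\downarrow t})\le d_t\le\mathbb E[e_t\mid x_1,\dots,x_t].\tag{2}$$
The test set $X$ may depend on the observed symbols in $e_t$, but not in $d_t$. This difference is the source of the two different exponents.

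## 3. Approximation

We use two standard facts. Let $x_1,\dots,x_t$ be i.i.d., and let $\chi_1,\dots,\chi_t$ be independent uniform signs. All function classes below are uniformly bounded and separable in the supremum norm.

**Symmetrisation and contraction** ([LT, Theorem 4.12], [BLM, Chapter 11]). For a class of functions $F$,
$$\mathbb E\sup_F\sum_{i\le t}\big(\mathbb E|F(x_1)|-|F(x_i)|\big)\le2\,\mathbb E\sup_F\sum_{i\le t}\chi_i|F(x_i)|\le2\,\mathbb E\sup_F\sum_{i\le t}\chi_iF(x_i).\tag{3}$$
Rudelson and Vershynin [RV] used these inequalities to study cut norms of random submatrices.

**Bousquet's inequality** ([Bo], [BLM, Theorem 12.5]). Suppose each $f$ in a class has $\mathbb Ef(x_1)=0$, $|f|\le b$ and $\mathbb Ef(x_1)^2\le v$. Then $Z=\sup_f\sum_{i\le t}f(x_i)$ satisfies, for $r>0$,
$$\mathbb P[Z\ge\mathbb EZ+r]\le\exp\left(-\frac{r^2}{2(tv+2b\,\mathbb EZ+br/3)}\right).\tag{4}$$

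### Proof of Theorem 1(a)

Let $\mathcal C$ be the class of functions
$$F_{u,\omega}(y)=\int u(\sigma)\,\sigma_y(\omega)\,d\mu(\sigma),\qquad\text{where }\ \omega\in\Omega,\quad\int u\,d\mu=0,\quad\|u\|_{L^2(\mu)}\le\tfrac12 .$$
This class does not depend on the pins. It is closed under multiplication by scalars in $[0,1]$, and it is separable because $L^2(\mu)$ is. Each value $F_{u,\omega}(y)$ is the covariance of two variables of variance at most $1/4$. Hence $|F|\le1/4$ for all $F\in\mathcal C$.

**Step 1: a large discrepancy yields a function in $\mathcal C$ that is small at the pins.** We claim that
$$\sup_{s\ge t}d_s\le H_t:=\sup\Big\{\|F\|_1:\ F\in\mathcal C,\ \sum_{i\le t}|F(x_i)|\le\frac{\sqrt t}4\Big\}.\tag{5}$$
Fix all the points $x_i$. In this step, expectations are over $\sigma$ and the $\tau_i$ only. Fix also $s\ge t$, $X$ and $\omega$, and put
$$\Delta=\sigma(X,\omega)-m^s(X,\omega),\qquad g=\mathbf 1\{\Delta>0\},\qquad h=g-\mathbb E[g\mid\tau_1,\dots,\tau_s].$$
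Then $\mathbb Eh=0$ and $\mathbb Eh^2\le1/4$. So $u=\mathbb E[h\mid\sigma]$ defines a function $F=F_{u,\omega}\in\mathcal C$. Since $m^s=\mathbb E[\sigma\mid\tau_1,\dots,\tau_s]$,
$$\tfrac12\mathbb E|\Delta|=\mathbb E[g\Delta]=\mathbb E[h\,\sigma(X,\omega)]=\int_XF\le\|F\|_1 .$$

For $i\le t$ let $\xi_i=\sigma_{x_i}(\omega)-\mathbf 1\{\tau_i=\omega\}$. The variable $h$ is orthogonal to every function of $\tau_i$, so $F(x_i)=\mathbb E[h\xi_i]$. Given $\sigma$, the $\xi_i$ are independent and centred, with variance at most $1/4$. By Cauchy–Schwarz,
$$\sum_{i\le t}|F(x_i)|=\mathbb E\Big[h\sum_{i\le t}\operatorname{sgn}(F(x_i))\,\xi_i\Big]\le\frac12\cdot\frac{\sqrt t}2 .$$
This proves (5).

**Step 2: the expectation.** Let $Z=\sup_{F\in\mathcal C}\sum_{i\le t}(\|F\|_1-|F(x_i)|)$. By (3),
$$\mathbb EZ\le\mathbb E\max_\omega\Big\|\sum_{i\le t}\chi_i\sigma_{x_i}(\omega)\Big\|_{L^2(\mu)}\le\Big(\sum_{i\le t}\mathbb E\int\sum_\omega\sigma_{x_i}(\omega)^2\,d\mu\Big)^{1/2}\le\sqrt t .$$
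Since $tH_t\le Z+\sqrt t/4$, we get $\mathbb EH_t\le5/(4\sqrt t)$. With (2) and (5), this is the first assertion.

**Step 3: the tail.** Let $t\ge7\varepsilon^{-2}$, so that $\sqrt t\le0.4\,\varepsilon t$. Put $\mathcal C'=\{F\in\mathcal C:\|F\|_1=\varepsilon\}$. If $\mathcal C'$ is empty, then $H_t\le\varepsilon$ by scaling, and we are done. Otherwise let
$$Z'=\sup_{F\in\mathcal C'}\sum_{i\le t}(\varepsilon-|F(x_i)|).$$
Then $0\le\mathbb EZ'\le\mathbb EZ\le\sqrt t$.

If $H_t>\varepsilon$, scaling down a witness gives $F\in\mathcal C'$ with $\sum_i|F(x_i)|\le\sqrt t/4$. Hence
$$Z'\ge\varepsilon t-\sqrt t/4\ge\mathbb EZ'+\varepsilon t/2 .$$
Apply (4) with $b=1/4$, $v=\varepsilon/4$ and $r=\varepsilon t/2$. We have
$$tv+2b\,\mathbb EZ'+br/3\le\big(\tfrac14+\tfrac15+\tfrac1{24}\big)\varepsilon t\le\varepsilon t/2 .$$
Therefore $\mathbb P[H_t>\varepsilon]\le e^{-\varepsilon t/4}$. ∎

### Proof of Corollary 4

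Let $\mu$ be the law of a uniformly random row of $M$, viewed as a step function whose values are point masses on $\{0,1\}$. Let $\Pi$ be the matrix that averages over the classes of the partition. Then $m^t$ is the corresponding row of $\Pi M$, so $\|M-\Pi M\|_\square\le d_t$.

Here all $\xi_i$ vanish. So Step 1 gives $F(x_i)=0$, and hence $d_t\le Z/t$. Since $M$ is symmetric and averaging does not increase the cut norm,
$$\|M-\Pi M\Pi\|_\square\le\|M-\Pi M\|_\square+\|\Pi(M-M\Pi)\|_\square\le2d_t .$$
Take expectations and use $\mathbb EZ\le\sqrt t$. ∎

### Proof of Theorem 1(b)

Let $k=6t+1$, and let $g_1,\dots,g_k:[0,1]\to\{\pm1\}$ be independent uniform signs under Lebesgue measure. For $a\in\{\pm1\}^k$, let $\sigma^a_x$ be the point mass at the sign of $\sum_ia_ig_i(x)$. Let $\mu$ be the law of $\sigma^a$ for uniform $a$. With $X_i=\{g_i=1\}$,
$$\sigma^a(X_i,+)=\frac{1+\kappa a_i}4,\qquad\text{where }\ \kappa=\frac1k\int\Big|\sum_ig_i\Big|\ge\frac1{\sqrt{3k}} .$$
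The inequality follows from Hölder's inequality and $\int(\sum_ig_i)^4\le3k^2$. In particular, $\sigma^a$ determines $a$.

For $s\le t$, the law $\mu_{\downarrow s}$ has at most $2^t$ atoms. Take any coupling $(\sigma^a,\rho)$ of $\mu$ and $\mu_{\downarrow s}$. By Pinsker's inequality and the independence of the $a_i$,
$$\tfrac12\sum_i\mathbb E\big[\mathbb E[a_i\mid\rho]^2\big]\le\sum_iI(a_i;\rho)\le I(a;\rho)\le t\log2 .$$
So some $i$ has $\mathbb E|\mathbb E[a_i\mid\rho]|\le1/2$. For this $i$ and every real function $z$,
$$\mathbb E|a_i-z(\rho)|\ge1-\mathbb E|\mathbb E[a_i\mid\rho]|\ge\tfrac12 .$$
Whatever $\varphi$ is, the test set $X_i$ therefore gives discrepancy at least $\frac12\cdot\frac\kappa4\cdot\frac12\ge1/(75\sqrt t)$.

For the second assertion, let $a$ be a uniform sign. Let $\sigma_x$ be the point mass at $a$ for $x\le5\varepsilon$, and at $+$ otherwise. With probability $(1-5\varepsilon)^s\ge e^{-10\varepsilon s}$, no pin lies in $[0,5\varepsilon]$. In that case $\mu_{\downarrow s}=\bar\mu$, and (1) gives $D(\mu,\bar\mu)\ge5\varepsilon/4$. ∎

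## 4. Extremality: the upper bound

We prove the following bound, which implies Theorem 2(a) by (2):
$$\sum_{t\ge0}\mathbb E\,e_t^4\le\frac1{64}.\tag{6}$$

Let $\Gamma^t_\omega(x,y)=\operatorname{Cov}(\sigma_x(\omega),\sigma_y(\omega)\mid\mathcal F_t)$. Then
$$\operatorname{Var}(\sigma(X,\omega)\mid\mathcal F_t)=\int_{X\times X}\Gamma^t_\omega\le\|\Gamma^t_\omega\|_2,$$
so $e_t^4\le\frac1{16}\sum_\omega\|\Gamma^t_\omega\|_2^2$.

Condition on $\mathcal F_t$ and on $x_{t+1}=x$. The indicator $\mathbf 1\{\tau_{t+1}=\omega\}$ has variance at most $1/4$. Its covariance with $m^{t+1}_y(\omega)$ equals its covariance with $\sigma_y(\omega)$, which is $\Gamma^t_\omega(x,y)$. By Cauchy–Schwarz,
$$\mathbb E\big[(m^{t+1}_y(\omega)-m^t_y(\omega))^2\mid\mathcal F_t\big]\ge4\int\Gamma^t_\omega(x,y)^2\,dx .$$
The increments of the martingale $m^t_y(\omega)$ are orthogonal. Summing over $t$ and $\omega$ and integrating over $y$ gives
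$$4\sum_{t,\omega}\mathbb E\|\Gamma^t_\omega\|_2^2\le\int\sum_\omega\mathbb E[\sigma_y(\omega)^2]\,dy\le1 .$$
This proves (6). ∎

## 5. A lemma on random lists

The lower bound will superpose $K\approx\varepsilon^{-2}$ hidden messages, each at amplitude about $\varepsilon$. The pinned law is not $\varepsilon$-extremal whenever some message is *undecided*, meaning that one of its values has posterior probability in $[1/6,5/6]$. We want this to happen throughout the first $K^2$ pins.

The messages interact, so their posterior is hard to compute. We avoid computing it by restricting each message to a random list of random size. The next lemma applies to any observation that does not reveal too much about any single message.

Fix an integer $K\ge1$ and a real $R\ge6$, and put $N=\lceil e^{6R}\rceil$. Let $A=(A_1,\dots,A_K)$ be uniform on $[N]^K$. Let $Y$ be a random variable with finitely many values, which may depend on $A$. Independently of each other and of $(A,Y)$, draw

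- $U$ uniform on $[0,R]$;
- $V_1,\dots,V_K$ uniform on $[0,16R]$;
- exponential variables $\zeta_{j,b}$ of mean $1$, for $j\in[K]$ and $b\in[N]$.

Define
$$L_j(s)=\{A_j\}\cup\{b:\zeta_{j,b}>s\},\qquad L_j=L_j(U+V_j),\qquad L=(L_1,\dots,L_K).$$
As $s$ increases, each wrong value leaves $L_j(s)$ at rate one. A subscript $-j$ means that coordinate $j$ is omitted.

**Lemma 5.** *Suppose that, for each $j$, no function of $(Y,A_{-j})$ equals $A_j$ with probability more than $e^{-2R}$. Let $\pi$ be the conditional law of $A$ given $(Y,L)$. Then*
$$\mathbb P\big[\exists\,j,b:\ \pi(a_j=b)\in[\tfrac16,\tfrac56]\big]\ge\min\Big\{\frac1{16},\ 10^{-10}\,\frac KR\Big\}.$$

Here $a=(a_1,\dots,a_K)$ denotes the generic point of $[N]^K$.

*Proof.* For nonempty $\Lambda\subseteq[N]$,
$$\mathbb P[L_j(s)=\Lambda\mid A,Y]=\mathbf 1\{A_j\in\Lambda\}\,\lambda_s(\Lambda),\qquad\lambda_s(\Lambda)=e^{-s(|\Lambda|-1)}(1-e^{-s})^{N-|\Lambda|}.\tag{7}$$
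So observing lists at fixed times $r_1,\dots,r_K$ just conditions the law of $A$ given $Y$ on the product of those lists. The same holds for the random times $r_j=U+V_j$, since they are independent of $(A,Y,\zeta)$. We also note that
$$\sum_\Lambda\lambda_s(\Lambda)\le e^s,\qquad\mathbb P\big[\max_b\zeta_{j,b}>7R\big]\le Ne^{-7R}\le2e^{-R}.\tag{8}$$

Write $\pi_j(b)=\pi(a_j=b)$ and
$$C_{jk}(b,b')=\pi(a_j=b,\ a_k=b')-\pi_j(b)\pi_k(b'),\qquad\|C_{jk}\|^2=\sum_{b,b'}C_{jk}(b,b')^2 .$$
Let $w_j=\pi_j(A_j)$ be the posterior weight of the true value. Let $B$ be the event that $w_k\in[1/6,5/6]$ for some $k$. It suffices to bound $\mathbb P[B]$ from below, and we may assume that $\mathbb P[B]\le1/16$.

**Step 1: posterior covariances are small.** We show that
$$\mathbb E\sum_{j,k}\|C_{jk}\|^2\le K/R.\tag{9}$$

In this step, first take the lists at a fixed vector of times $r$, and define $\pi$ and $C_{jk}$ accordingly. Put
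$$Q_j(r)=\mathbb E\sum_b\pi_j(b)^2\in[0,1].$$
By (7), this is a polynomial in $e^{-r_1},\dots,e^{-r_K}$.

Increasing $r_k$ deletes each element of $L_k(r_k)\setminus\{A_k\}$ at rate one. Given $Y$ and the lists, an element $b'\in L_k(r_k)$ differs from $A_k$ with probability $1-\pi_k(b')$. Its deletion replaces $\pi$ by $\pi(\cdot\mid a_k\ne b')$. Therefore
$$\frac{\partial Q_j}{\partial r_k}=\mathbb E\sum_{b':\,0<\pi_k(b')<1}(1-\pi_k(b'))\sum_b\Big(\pi(a_j=b\mid a_k\ne b')^2-\pi_j(b)^2\Big).$$
Substitute the identity
$$\pi(a_j=b\mid a_k\ne b')=\pi_j(b)-\frac{C_{jk}(b,b')}{1-\pi_k(b')} .$$
We have $\sum_{b'}C_{jk}(b,b')=0$, and $C_{jk}(b,b')=0$ whenever $\pi_k(b')\in\{0,1\}$. So the linear terms cancel, and
$$\frac{\partial Q_j}{\partial r_k}=\mathbb E\sum_{b':\,0<\pi_k(b')<1}\ \sum_b\frac{C_{jk}(b,b')^2}{1-\pi_k(b')}\ge\mathbb E\|C_{jk}\|^2 .$$
This includes the case $j=k$.

Now sum over $k$ and integrate along the segment $r=(u+V_1,\dots,u+V_K)$, $0\le u\le R$. The left side integrates to an increment of $Q_j$, which is at most $1$. Dividing by $R$, averaging over the $V_k$ and summing over $j$ gives (9).

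**Step 2: revealing one message rarely leaves another undecided.** Let $\pi^{(j)}=\pi(\cdot\mid a_j=A_j)$. This is the posterior obtained by replacing $L_j$ with $\{A_j\}$. Let $B_j$ be the event that $\pi^{(j)}(a_k=A_k)\in[1/6,5/6]$ for some $k$. It is determined by $(A,Y,L_{-j})$.

The event $\{V_j\ge7R,\ \max_b\zeta_{j,b}\le7R\}$ is independent of $(A,Y,L_{-j})$. By (8), its probability is at least $\frac9{16}(1-2e^{-6})>\frac12$. On this event $L_j=\{A_j\}$, so $\pi=\pi^{(j)}$. Hence
$$\mathbb P[B_j]\le2\,\mathbb P[B]\le\tfrac18 .\tag{10}$$

**Step 3: each message is undecided on an interval of list times.** Fix $j$, and put
$$p(b)=\mathbb P[A_j=b\mid Y,L_{-j}],\qquad W(s)=\frac{p(A_j)}{p(L_j(s))}.$$
The function $W$ is nondecreasing, right-continuous and eventually equal to $1$. Moreover $w_j=W(U+V_j)$. Let $s_*$ be the first time at which $W\ge1/3$. Define
$$G_j=\big\{R\le s_*\le7R,\ \text{ and }\ W(s)\in[\tfrac13,\tfrac23]\text{ for all }s\in[s_*,s_*+\tfrac1{40}]\big\}.$$
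We show that
$$\mathbb P[G_j]\ge\tfrac14.\tag{11}$$

*(i) The crossing is not early.* The lists $L_{-j}$ are determined by $A_{-j}$ and independent randomness. So the hypothesis of the lemma gives $\mathbb E\max_bp(b)\le e^{-2R}$. By (7) and (8),
$$\mathbb EW(R)=\mathbb E\sum_{\Lambda:\,p(\Lambda)>0}\lambda_R(\Lambda)\sum_{b\in\Lambda}\frac{p(b)^2}{p(\Lambda)}\le e^R\,\mathbb E\max_bp(b)\le e^{-R}.$$
Thus $\mathbb P[s_*\le R]\le3e^{-R}$.

*(ii) The crossing is not late.* By (8), $\mathbb P[s_*>7R]\le2e^{-R}$.

*(iii) The crossing often does not overshoot.* Let
$$[N]=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_{N-1}=\{A_j\}$$
be the successive values of $L_j(s)$. Given $(A,Y,L_{-j})$, the wrong values are deleted in uniformly random order. So a given initial chain $\Lambda_0,\dots,\Lambda_n$ is equally likely for all values of $A_j$ in $\Lambda_n$. It follows that the conditional law of $A_j$ given $(Y,L_{-j},\Lambda_0,\dots,\Lambda_n)$ is $p(\cdot\mid\Lambda_n)$.

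Let $n_*$ be the first $n$ at which this conditional law has an atom of mass at least $1/3$. Let $\hat b$ be the smallest such atom. The index $n_*$ is a stopping time for this filtration, so $\mathbb P[\hat b=A_j]\ge1/3$.

Suppose that $\hat b=A_j$ and $s_*>R$. Then $L_j(s_*)=\Lambda_{n_*}$ and $n_*\ge1$. Every atom of $p(\cdot\mid\Lambda_{n_*-1})$ has mass below $1/3$, and just one atom is deleted at the next step. Hence
$$W(s_*)\le\frac{1/3}{2/3}=\frac12 .$$
Together with (i), this gives $\mathbb P[s_*>R,\ W(s_*)\le1/2]\ge1/3-3e^{-R}$.

*(iv) The weight then stays moderate.* Condition on $(A,Y,L_{-j})$. Then $s_*$ is a stopping time of the Markov chain $L_j(s)$. Given the chain up to time $s_*$, each remaining wrong value is deleted by time $s_*+1/40$ with probability at most $1/40$. By Markov's inequality, more than half of their $p$-mass is deleted with probability at most $1/20$. If $W(s_*)\le1/2$ and at most half of that mass is deleted, then $W(s_*+1/40)\le2/3$.

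Altogether, $\mathbb P[G_j]\ge\frac13-5e^{-6}-\frac1{20}>\frac14$. This proves (11).

**Step 4: the second moment method.** Let
$$J=\{j:\ w_j\in[\tfrac13,\tfrac23]\text{ and }B_j\text{ does not occur}\}.$$
The variable $V_j$ is independent of $(U,W,G_j,B_j)$. On $G_j$, the interval $[s_*-U,\ s_*-U+1/40]$ lies in $[0,16R]$. If $V_j$ falls in this interval, then $w_j\in[1/3,2/3]$. By (10) and (11),
$$\mathbb P[j\in J]\ge\frac{\mathbb P[G_j]-\mathbb P[B_j]}{40\cdot16R}\ge\frac1{5120R}.$$
Hence $\mathbb E|J|\ge K/(5120R)$.

Now let $j,k\in J$, possibly equal. Then $w_k\in[1/3,2/3]$, while $\pi^{(j)}(a_k=A_k)\notin[1/6,5/6]$. So
$$|C_{jk}(A_j,A_k)|=w_j\,\big|\pi^{(j)}(a_k=A_k)-w_k\big|\ge\tfrac1{18}.$$
Consequently $|J|^2\le324\sum_{j,k}\|C_{jk}\|^2$, and (9) gives $\mathbb E|J|^2\le324K/R$. Finally,
$$\mathbb P[B]\ge\mathbb P[J\ne\emptyset]\ge\frac{(\mathbb E|J|)^2}{\mathbb E|J|^2}\ge\frac{K}{324\cdot5120^2\,R}\ge10^{-10}\,\frac KR .\qquad∎$$

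## 6. Extremality: the lower bounds

### 6.1 The construction

The configurations below are a bounded variant of sparse superposition codes [JB]. The idea of using codes to produce undecided posteriors appears in [El].

Fix integers $K,T\ge1$, and set
$$R=\max\{6,T/K\},\qquad N=\lceil e^{6R}\rceil,\qquad\alpha=K^{-1/2}.$$
Let $g_{j,b}:[0,1]\to\{\pm1\}$, for $j\in[K]$ and $b\in[N]$, be step functions that are independent uniform signs under Lebesgue measure. For $a\in[N]^K$ define
$$\sigma^a_x(\pm)=\frac12\pm\frac14\sin\Big(\alpha\sum_{j=1}^Kg_{j,a_j}(x)\Big).$$

**An undecided message is visible in the cut metric.** Let $X_{j,b}=\{g_{j,b}=1\}$. Write the sine as the imaginary part of an exponential and use independence. This gives
$$\sigma^a(X_{j,b},+)=\frac14+\frac\beta8\,\mathbf 1\{a_j=b\},\qquad\text{where }\ \beta=\sin\alpha\,(\cos\alpha)^{K-1}.$$
We have $\sin\alpha\ge5\alpha/6$ and $(\cos\alpha)^{K-1}\ge(1-\frac1{2K})^{K-1}\ge\frac12$. Hence $\beta\ge0.4/\sqrt K$.

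Consequently, if $\pi$ is a distribution on $[N]^K$ with $\pi(a_j=b)\in[1/6,5/6]$, then
$$\frac12\inf_z\mathbb E_{a\sim\pi}|\sigma^a(X_{j,b},+)-z|\ge\frac12\cdot\frac16\cdot\frac\beta8\ge\frac1{240\sqrt K}.\tag{12}$$

**The hypothesis of Lemma 5 holds.** Fix any points $x_1,\dots,x_t$ with $0\le t\le T$. Given $A$, draw $\tau_i\sim\sigma^A_{x_i}$ independently, and let $Y=(\tau_1,\dots,\tau_t)$.

Fix $j$ and the value of $A_{-j}$. Let $P_b$ be the law of $Y$ when $A_j=b$. Changing $A_j$ changes each probability $\sigma^A_{x_i}(+)$ by at most $\alpha/2$, and these probabilities lie in $[1/4,3/4]$. Therefore
$$\mathbb E_{P_1}\big[(P_b/P_1)^2\big]\le\Big(1+\frac{\alpha^2/4}{3/16}\Big)^t\le e^{4T/(3K)}\le e^{2R}.$$
The best probability of guessing $A_j$ is thus
$$\frac1N\,\mathbb E_{P_1}\max_b\frac{P_b}{P_1}\le\frac1N\Big(\sum_b\mathbb E_{P_1}\big[(P_b/P_1)^2\big]\Big)^{1/2}\le N^{-1/2}e^R\le e^{-2R}.$$

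So Lemma 5 applies. Since $K/R\ge\frac16\min\{1,K^2/T\}$, we obtain the following statement.

> $(\ast)$ For any fixed sequence of at most $T$ points, the posterior of $A$ given $(Y,L)$ has an undecided message with probability at least $q:=10^{-11}\min\{1,K^2/T\}$.

The joint distribution of $(A,L)$ depends only on $K$ and $T$. It does not depend on the points or on their number.

**Proposition 6.** *For all integers $K,T,\ell\ge1$ there is a random binary law $\boldsymbol\mu$, taking finitely many values, such that for every $t\le T$,*
$$\mathbb P\Big[\operatorname{ext}(\boldsymbol\mu_t)<\frac1{240\,\ell\sqrt K}\Big]\le e^{-q\ell}.$$
*The probability is over both $\boldsymbol\mu$ and the pinning experiment.*

*Proof.* Take independent copies $(A^1,L^1),\dots,(A^\ell,L^\ell)$ of $(A,L)$. Split $[0,1]$ into $\ell$ equal intervals, called blocks. On block $i$, let $\sigma$ be a rescaled copy of $\sigma^{A^i}$. Let $\boldsymbol\mu$ be the conditional law of $\sigma$ given $L^1,\dots,L^\ell$. By (7), under this law all messages are independent and uniform on their lists.

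Generate the pins from this $\sigma$. Given the lists, this is exactly the pinning experiment for $\boldsymbol\mu$. Thus $\boldsymbol\mu_t$ is the conditional law of $\sigma$ given the lists and $\mathcal F_t$.

Condition on $x_1,\dots,x_t$. The blocks are then independent, and each contains at most $T$ pins. By $(\ast)$, the probability that no block has an undecided message is at most $(1-q)^\ell$. If some block has one, apply (1) to the copy of $X_{j,b}$ in that block. By (12), $\operatorname{ext}(\boldsymbol\mu_t)\ge1/(240\,\ell\sqrt K)$. ∎

### 6.2 Proof of Theorem 2(b)

Take $\ell=10^{11}$ and $K=\lfloor(240\,\ell\varepsilon)^{-2}\rfloor$. For $\varepsilon\le\varepsilon_0$ we have $K\ge\frac12(240\,\ell\varepsilon)^{-2}$. Averaging Proposition 6 over an independent $\theta$ gives
$$\mathbb P[\operatorname{ext}(\boldsymbol\mu_\theta)\ge\varepsilon]\ge1-e^{-\min\{1,K^2/T\}}\ge0.6\min\{1,K^2/T\}.$$
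Some realisation of $\boldsymbol\mu$ satisfies the same bound. ∎

### 6.3 Proof of Theorem 3

(a) Take
$$\ell=\lceil5\cdot10^{11}\log(1/\varepsilon)\rceil,\qquad K=\lfloor(240\,\ell\varepsilon)^{-2}\rfloor,\qquad T=K^2 .$$
For $\varepsilon\le\varepsilon_0$ we have $T\ge c\,\varepsilon^{-4}/\log^4(1/\varepsilon)$ and $T+1\le\varepsilon^{-4}$. By Proposition 6, each $\boldsymbol\mu_t$ with $t\le T$ is $\varepsilon$-extremal with probability at most $\varepsilon^5$. Take a union bound over $t$, and then fix a realisation of $\boldsymbol\mu$ that does at least as well as the average.

(b) We let the pins reveal the lists. Put $K=\lfloor(720\varepsilon)^{-2}\rfloor$. The alphabet consists of the signs $\pm$, two further symbols $0$ and $1$, and all possible values of $L$. Let $O\in\{0,1\}$ be a fair bit independent of $(A,L)$. Let $\mu$ be the law of
$$\sigma_x=\tfrac13\big(\sigma^A_x+\delta_L+\delta_O\big).$$

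For $t=0$, apply (1) with $X=[0,1]$ and $\omega=0$. This gives $\operatorname{ext}(\mu)\ge1/12$.

Now let $t\ge1$ and fix the points. Each $\tau_i$ is a sign, a tuple of lists, or a bit. These three types are uniform and independent across $i$, and they are independent of $(A,L,O)$. With probability $1/3$, the first pin reveals $L$.

Condition on any sequence of types for which this happens, and let $Y$ be the sequence of observed signs. The posterior of $A$ is then its conditional law given $(Y,L)$. By $(\ast)$, it has an undecided message with probability at least $q$. In that case (1) and (12) give $\operatorname{ext}(\mu_t)\ge1/(720\sqrt K)\ge\varepsilon$. The total probability is at least $q/3$. ∎

## 7. Proof of the Main Theorem

**Approximation.** By Theorem 1(a), the deterministic choice
$$\theta=\big\lceil\max\{7\varepsilon^{-2},\ 4\varepsilon^{-1}\log(1/\eta)\}\big\rceil$$
works for every law. The two examples in Theorem 1(b) give $T_{\rm app}\ge(75\varepsilon)^{-2}$ and $T_{\rm app}\ge\log(1/\eta)/(10\varepsilon)$.

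**Extremality.** Let $\theta$ be uniform on $\{0,\dots,T\}$. By (2), (6) and Markov's inequality,
$$\mathbb P[\operatorname{ext}(\mu_\theta)\ge\varepsilon]\le\frac1{64\,\varepsilon^4(T+1)}.\tag{13}$$
Hence $T_{\rm ext}\le\varepsilon^{-4}\eta^{-1}/64$. Since $\eta<0.6$, Theorem 2(b) gives $T_{\rm ext}\ge c\,\varepsilon^{-4}\eta^{-1}$.

**The theorem of [CH].** Let $0<\varepsilon<1$ and $T=\lfloor\varepsilon^{-5}/64\rfloor$. Then (13) gives the first assertion. For the second, (2), (6) and Jensen's inequality give
$$\mathbb E\,D(\mu,\mu_{\downarrow\theta})\le\mathbb E\,e_\theta\le\big(64(T+1)\big)^{-1/4}<\varepsilon .$$
The lower bound on $T_{\rm ext}(\varepsilon,\varepsilon)$ shows that the order $\varepsilon^{-5}$ cannot be improved. ∎

We have not optimised the constants. Our extremality lower bounds do not cover rules that choose each new point after seeing the earlier symbols, and we leave that case open.
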